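\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Strongly nonlinear outgoing waves]{Large global solutions for the energy-supercritical cubic Schr\"odinger equation: strongly nonlinear outgoing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55}
\keywords{Nonlinear Schr\"odinger equation, energy-supercritical, outgoing waves, higher conservation laws, scattering}

\begin{abstract}\noindent
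We consider the energy-supercritical equation
$$
i\partial_tu+\Delta u=|u|^2u,\qquad (t,x)\in\R^{1+d},\quad d\ge5.
$$
We prove that a radial outgoing wave of frequency $N$, carried by a shell of radius $1$ and width $N^{-1/2}$, is global forward in time and scatters, provided that the height and the frequency of its profile are at most $N^{1-\varepsilon}$. The profile is otherwise arbitrary. Perturbation of the linear flow stops near the height $N^{1/2}$, and at size $N$ such data cease to be outgoing. We also prove that bounded smooth radial data which vanish on a ball of radius $R$ have lifespan at least $R^{1-\varepsilon}$. The proofs use the higher conservation laws of the one-dimensional equation, for which we establish a coercivity estimate that remains effective at large mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the defocusing cubic nonlinear Schr\"odinger equation (NLS)
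\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=|u|^2u,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
for $u:\R\times\R^d\to\C$ with $d\ge5$. If $u$ is a solution, then so is $\lambda u(\lambda^2t,\lambda x)$. This scaling preserves the $\dot H^{s_c}$ norm of the data, where
$$
s_c=\frac d2-1.
$$
The mass and the energy,
$$
M(u)=\int|u|^2\,dx,\qquad E(u)=\int|\nabla u|^2+\frac12|u|^4\,dx,
$$
are conserved. Since $s_c>1$, they control no scale-invariant norm.

Small data in $\dot H^{s_c}$ give global scattering solutions, see \cite{Caz}. For large data, Killip and Visan \cite{KV} proved that an a priori bound in $\dot H^{s_c}$ implies scattering. Such a bound can fail. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} found smooth radial solutions of defocusing supercritical equations which blow up, in particular for \eqref{NLS} with $d=8,9$. For higher powers, Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} recently proved blow-up in dimensions $3,4,5$, and stable blow-up on a torus was obtained in \cite{OAI}. The question is therefore which large data are global.

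Outgoing data are natural candidates, because a radial solution can only concentrate at the origin. Beceanu and Soffer \cite{BS} constructed large outgoing solutions of supercritical wave equations. Beceanu, Deng, Soffer and Wu \cite{BDSW2,BDSW3} introduced an incoming/outgoing decomposition for the Schr\"odinger flow; see also \cite{BSW}. In \cite{BDSW3}, which is our starting point, they showed for $d=3,4,5$ that the outgoing part of a radial function is global and scatters if the function is supported away from the origin and small in a suitable $H^s$ with $s<s_c$. Such data may be large in $\dot H^{s_c}$. However, their free evolution is small in scale-invariant space-time norms, and the solution is a perturbation of a free wave. The same is true of the data $e^{ib|x|^2}\phi$, $b\ge b_0(\phi)$, of Cazenave and Weissler \cite{CW}.

We ask how large an outgoing wave can be. A wave of frequency $N$ and height $\Lambda$ at distance $1$ from the origin needs a time $N^{-1}$ to double this distance, while the nonlinearity acts in a time $\Lambda^{-2}$. Hence there are two thresholds. At $\Lambda\sim N^{1/2}$ the evolution stops being approximately linear. At $\Lambda\sim N$ the potential energy becomes comparable to the kinetic energy, and the nonlinearity can turn the wave around. Our first result enters the range between the two and, for thin shells, covers it up to a factor $N^\varepsilon$.

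\begin{thm}\label{thm:global}
Let $d\ge5$ and $0<\varepsilon\le\frac12$. There exist $n$ and $N_0$, depending only on $d$ and $\varepsilon$, with the following property. Let $N\ge N_0$, $1\le\Lambda\le N^{1-\varepsilon}$ and $0<\theta\le1$ satisfy
\begin{equation}\label{cond}
\min\Big\{\frac{\theta\Lambda^6}{N^5},\ \frac{\theta^2\Lambda^3}{N^2}\Big\}\le N^{-\varepsilon}.
\end{equation}
Let $\phi\in C^\infty(\R^d)$ be any radial function such that
\begin{equation}\label{profile}
\supp\phi\subset\{1\le|x|\le1+\theta\},\qquad
\|\nabla^k\phi\|_{L^\infty}\le\Lambda^{k+1}\quad(0\le k\le n).
\end{equation}
Then the solution of \eqref{NLS} with
$$
u_0=e^{iN|x|^2/2}\phi
$$
is smooth for all $t\ge0$, and
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\le\frac{N}{1+2Nt}.
\end{equation}
Moreover, there exists $u_+$ such that $\|u(t)-e^{it\Delta}u_+\|_{H^k}\to0$ as $t\to+\infty$, for every $k\ge0$.
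\end{thm}

On a shell of width $N^{-1/2}$ the quadratic phase can be replaced by that of an outgoing spherical wave.

\begin{cor}\label{cor}
Let $d\ge5$ and $0<\varepsilon\le\frac12$. There exist $n$ and $N_0$ such that the conclusions of Theorem \ref{thm:global} hold for
$$
u_0=e^{iN|x|}\phi,\qquad N\ge N_0,
$$
whenever $\phi$ is smooth, radial, supported in $\{1\le|x|\le1+N^{-1/2}\}$, and
$$
\|\nabla^k\phi\|_{L^\infty}\le N^{(1-\varepsilon)(k+1)}\quad(0\le k\le n).
$$
\end{cor}

By complex conjugation, the corresponding incoming data are global backward in time.

\begin{remark}
The free evolution of these data is not small. If $\phi$ in Corollary \ref{cor} is a bump of height $\Lambda=N^{1-\varepsilon}$, then the free wave keeps this height for a time $\sim N^{-1}$, so that
$$
\|e^{it\Delta}u_0\|_{L^2_tL^\infty_x}^2\gtrsim N^{1-2\varepsilon}.
$$
Also $\|u_0\|_{L^2}\sim N^{3/4-\varepsilon}$, so the data are large in every $H^s$ with $s\ge0$. The exponent $1$ is the end of the outgoing range: if $\Lambda\ge CN$, then \eqref{profile} allows $\phi$ to reverse the phase, and the class contains incoming waves.

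For profiles $\Lambda a(x)$ with a fixed smooth $a$, the method of Grenier \cite{Gr} describes the solution by a smooth compressible flow. That description ends at the first shock. In \eqref{profile} the modulus and the phase of $\phi$ may vary freely at the scale $\Lambda^{-1}$, where dispersion and nonlinearity are in balance. Our proof uses no approximate solution.
\end{remark}

\begin{remark}
We state what is not proved. For shells of width $1$, Theorem \ref{thm:global} reaches $\Lambda=N^{(5-\varepsilon)/6}$, and we do not know whether $N^{1-\varepsilon}$ is admissible. The method is confined to the radial defocusing cubic equation, whereas \cite{BDSW3} treats both signs and general powers. It does not decide whether arbitrary radial data are global when $d=5,6,7$.
\end{remark}

The proof of Theorem \ref{thm:global} starts from the fact that, away from the origin, the radial equation is a slow perturbation of the one-dimensional one. This point of view is familiar from blow-up on spheres \cite{Ra}. A stability argument is of no use here, since it would lose a factor $\exp(C\Lambda^2/N)$. Instead we use the conservation laws $H_n$ of Zakharov and Shabat \cite{ZS} to correct the $H^n(\R^d)$ norm. The corrected norm changes at the rate $|u|/|x|$ rather than $|u|^2$. A bound on it for large $n$ keeps the solution away from the origin, and this closes a bootstrap argument.

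The same argument gives our second result, a form of finite speed of propagation. In it the width of the support is not restricted.

\begin{thm}\label{thm:life}
Let $d\ge5$, $A\ge1$ and $0<\varepsilon<1$. There exist $n$ and $R_0$ with the following property. If $R\ge R_0$, and $u_0$ is a radial Schwartz function with
$$
u_0=0\ \text{ for }|x|\le R,\qquad\|u_0\|_{L^\infty}\le1,\qquad\|u_0\|_{H^n}\le R^A,
$$
then the solution of \eqref{NLS} is smooth for $|t|\le R^{1-\varepsilon}$, and there
$$
\|u(t)\|_{H^n}\le2R^{A+\varepsilon},\qquad\|u(t)\|_{L^\infty}\le2R^\varepsilon,\qquad\sup_{|x|\le R/2}|u(t,x)|\le2R^{-d}.
$$
\end{thm}

\begin{remark}
The time $R^{1-\varepsilon}$ is almost the time which an incoming wave of unit frequency needs to reach the origin. The local theory alone gives a lifespan which does not grow with $R$.
\end{remark}

The main difficulty is the coercivity of $H_n$. On the line, the Gagliardo--Nirenberg inequality gives $\|q^{(n)}\|_{L^2}^2\lesssim H_n(q)+M(q)^{2n+1}$. This is useless for us, because the mass is a power of $R$. The key estimate, Proposition \ref{prop:cut}, implies instead that
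$$
\|q^{(n)}\|_{L^2}^2+\|q\|_{L^{2n+2}}^{2n+2}\lesssim_n\big(1+H_n(q)+M(q)\big)^{1+\frac1{2n+1}}.
$$
To prove it we cut $q$ into pieces of unit length, and bound the height of each piece by its reflection coefficient. The latter bound adapts an idea of Gesztesy, Holden and Simon \cite{GHS,GS} for Schr\"odinger operators. For other recent uses of the integrable structure at infinite mass in one dimension, see \cite{Kl,KWXZ}.

\medskip
\textbf{Organization of the paper.} Section 2 contains the notation, some standard lemmas and the one-dimensional conservation laws. Their coercivity is proved in Section 3. Section 4 contains the a priori estimates on the radial flow, and Section 5 the proofs of the main results.

\section{Preliminary}

\subsection{Notations}
We write $X\lesssim Y$ if $X\le CY$. Constants may depend on $d$, on $n$ and on the exponents $A,B,\varepsilon,\delta$. They do not depend on $R,N,\Lambda,\theta$ or on the functions involved. We write $r=|x|$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and
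$$
\|f\|_{H^n}^2=\|f\|_2^2+\|(-\Delta)^{n/2}f\|_2^2,\qquad
\mathcal N_n(f)=\|f\|_{H^n}^2+\|f\|_{2n+2}^{2n+2}.
$$
Radial functions are identified with functions of $r$. Note that $|\partial_r^kf|\le|\nabla^kf|$.

A \emph{monomial of type $(l,s)$} is a product of $2l$ factors, each of the form $\partial^{k_i}q$ or $\partial^{k_i}\bar q$, with $\sum k_i=s$.

\subsection{Basic lemmas}
The first lemma is standard, see \cite{Caz,Tao}. Its second part follows from Gronwall's inequality and
\begin{equation}\label{moser}
\big\||f|^2f\big\|_{H^k}\lesssim_k\|f\|_\infty^2\|f\|_{H^k}.
\end{equation}

\begin{lem}\label{lem:local}
For $u_0\in\mathcal S(\R^d)$, \eqref{NLS} has a unique maximal solution $u\in C^\infty([0,T^*);\mathcal S)$, which is radial if $u_0$ is. If $\int_0^{T^*}\|u\|_\infty^2\,dt<\infty$, then $T^*=\infty$, and $e^{-it\Delta}u(t)$ converges in every $H^k$ as $t\to+\infty$.
\end{lem}

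We use the Gagliardo--Nirenberg inequality \cite{Ni} in the following form, which holds in every dimension for $0\le k\le n$ and $2\le p<\infty$:
\begin{equation}\label{GN}
\|\nabla^kf\|_{p_k}\lesssim\|\nabla^nf\|_2^{k/n}\|f\|_p^{1-k/n},\qquad
\frac1{p_k}=\frac k{2n}+\frac{1-k/n}p.
\end{equation}

\begin{lem}\label{lem:prod}
Let $l\ge2$, $0\le k_1,\dots,k_{2l}\le n$, $s=\sum k_i$ and $s+2l\le2n+3$. Put $I(f)=\int\prod_i|\nabla^{k_i}f|\,dx$. Then
\begin{equation}\label{prod1}
I(f)\lesssim(1+\|f\|_\infty)\,\mathcal N_n(f),
\end{equation}
and for $\nu\ge\max\{1,\|f\|_\infty\}$,
\begin{equation}\label{prod2}
I(f)\lesssim\frac{\|f\|_\infty^2}{\nu^2}\,\nu^{s+2l-2n-2}\big(\|\nabla^nf\|_2^2+\nu^{2n}\|f\|_2^2\big).
\end{equation}
If $s+2l=2n+2$, then for every $c>0$,
\begin{equation}\label{prod3}
I(f)\le c\|\nabla^nf\|_2^2+C_c\|f\|_{2n+2}^{2n+2}.
\end{equation}
\end{lem}

\begin{proof}
We have $s<2n$. Take $p=2+\frac{4n(l-1)}{2n-s}$ in \eqref{GN}. Then $\sum1/p_{k_i}=1$, and H\"older's inequality gives
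$$
I(f)\lesssim\|\nabla^nf\|_2^{s/n}\Big(\int|f|^p\Big)^{1-\frac s{2n}}.
$$
If $s+2l=2n+2$, then $p=2n+2$, and \eqref{prod3} follows. If $s+2l\le2n+2$, then $2<p\le2n+2$, so $\int|f|^p\le\mathcal N_n(f)$. If $s+2l=2n+3$, then $(p-2n-2)(1-\frac s{2n})=1$. These two facts give \eqref{prod1}. Finally, $\int|f|^p\le\|f\|_\infty^{p-2}\|f\|_2^2$ gives
$$
I(f)\lesssim\|f\|_\infty^{2l-2}\|\nabla^nf\|_2^{s/n}\|f\|_2^{2-s/n},
$$
which implies \eqref{prod2}.
\end{proof}

\subsection{The one-dimensional conservation laws}
For $q\in C_c^\infty(\R)$ and $\xi\in\C$, consider the Zakharov--Shabat system
\begin{equation}\label{ZS}
\psi'=\begin{pmatrix}i\xi/2&q\\ \bar q&-i\xi/2\end{pmatrix}\psi.
\end{equation}
Let $\psi^-$ be the solution equal to $(0,e^{-i\xi x/2})$ to the left of $\supp q$. Let $\psi^+$ be the solution equal to $(e^{i\xi x/2},0)$ to the right of it. Their Wronskian
$$
a(\xi)=\psi_1^+\psi_2^--\psi_2^+\psi_1^-
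$$
is independent of $x$, and $|a(\xi)|\ge1$ for real $\xi$. Define
\begin{equation}\label{trace}
H_n(q)=\frac1\pi\int_\R\xi^{2n}\log|a(\xi)|\,d\xi\ge0.
\end{equation}
The next lemma states the classical trace identities and conservation laws, see \cite{ZS} and \cite[Part One, Chapter I]{FT}.

\begin{lem}\label{lem:ZS}
We have $H_0(q)=\int|q|^2$. For $n\ge1$,
\begin{equation}\label{density}
H_n(q)=\int_\R\mathsf h[q]\,dx,\qquad\mathsf h[q]=|q^{(n)}|^2+P_n(q),\qquad P_n=\sum_{l=2}^{n+1}P_{n,l}.
\end{equation}
Here $P_{n,l}$ is a real-valued linear combination of monomials of type $(l,2n+2-2l)$, with at most $n-1$ derivatives on each factor. One can take
\begin{equation}\label{P12}
P_{1,2}=|q|^4,\qquad P_{2,2}=6|q|^2|q'|^2+\big((|q|^2)'\big)^2,\qquad P_{2,3}=2|q|^6.
\end{equation}
The integrals \eqref{density} are conserved for Schwartz solutions of $iq_t+q''=2|q|^2q$.
\end{lem}

By \eqref{density}, $H_n$ extends continuously to $H^n(\R)$. H\"older's inequality in \eqref{trace} gives
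\begin{equation}\label{holder}
H_1^n\le H_0^{n-1}H_n.
\end{equation}

We need the conservation law in local form. Put $F(q)=-2i|q|^2q$, and let $P_n'(q)[f]$ be the derivative of $P_n$ at $q$ in the direction $f$. Then
\begin{equation}\label{local}
P_n'(q)\big[iq''+F(q)\big]+2\re\big(\overline{q^{(n)}}\,\partial^nF(q)\big)=\partial Q_n(q),
\end{equation}
where $Q_n$ is a linear combination of monomials of types $(l,2n+3-2l)$, $2\le l\le n+1$. Indeed, by Lemma \ref{lem:ZS} the left side is a differential polynomial whose integral vanishes for all $q\in C_c^\infty$. Such a polynomial is a total derivative \cite[Theorem 4.7]{Ol}. Being an identity of polynomials, \eqref{local} holds for every smooth $q$.

\section{Estimates on the one-dimensional conserved quantities}

In this section $n\ge2$ is fixed and all functions are defined on $\R$. We first show that $H_n$ controls the height of $q$, with no reference to its mass.

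\begin{lem}\label{lem:sup}
For $q\in C_c^\infty(\R)$,
\begin{equation}\label{refl}
\|q\|_\infty\le\frac14\int_\R\big(1-|a(\xi)|^{-2}\big)^{1/2}\,d\xi.
\end{equation}
Consequently, $\|q\|_\infty^{2n+1}\lesssim H_n(q)$ for all $q\in H^n(\R)$.
\end{lem}

\begin{proof}
Let $\im\xi\ge0$. Solutions of \eqref{ZS} satisfy
\begin{equation}\label{flux}
\big(|\psi_2|^2-|\psi_1|^2\big)'=\im\xi\,\big(|\psi_1|^2+|\psi_2|^2\big)\ge0.
\end{equation}
Hence $m_-=\psi_1^-/\psi_2^-$ and $m_+=\psi_2^+/\psi_1^+$ satisfy $|m_\pm|<1$. They are holomorphic in $\xi$ near the closed upper half-plane. From \eqref{ZS},
$$
m_-(x)=\int_{-\infty}^xe^{i\xi(x-y)}(q-\bar qm_-^2)\,dy,\qquad
m_+(x)=-\int_x^\infty e^{i\xi(y-x)}(\bar q-qm_+^2)\,dy.
$$
Integrating by parts in the linear terms and using Gronwall's inequality, we get $m_\pm=O(|\xi|^{-1})$. Inserting this back gives
$$
m_-=\frac{iq(x)}\xi+O(|\xi|^{-2}),\qquad m_+=-\frac{i\bar q(x)}\xi+O(|\xi|^{-2}),
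$$
uniformly for $\im\xi\ge0$, with constants depending on $q$.

Fix $x$, and put
$$
G_\pm=\frac{1+m_\pm}{1-m_\pm},\qquad G=\frac{G_-+G_+}2=\frac{1-m_-m_+}{(1-m_-)(1-m_+)}.
$$
Then $\re G>0$ and $\log G=-2\xi^{-1}\im q(x)+O(|\xi|^{-2})$. Cauchy's theorem on large half-discs gives
\begin{equation}\label{arg}
2\pi\im q(x)=\lim_{L\to\infty}\int_{-L}^L\arg G(\xi)\,d\xi.
\end{equation}

For real $\xi$, \eqref{flux} shows that $|\psi_2^-|^{-2}=1-|m_-|^2$ and $|\psi_1^+|^{-2}=1-|m_+|^2$. Since $a=\psi_1^+\psi_2^-(1-m_-m_+)$, it follows that
$$
1-|a|^{-2}=\frac{|m_--\overline{m_+}|^2}{|1-m_-m_+|^2}.
$$
As $2\im G=\im(G_--\overline{G_+})$, we obtain
$$
|\sin\arg G|\le\frac{|G_--\overline{G_+}|}{2|G|}=\frac{|m_--\overline{m_+}|}{|1-m_-m_+|}=\big(1-|a|^{-2}\big)^{1/2}.
$$
Moreover $|\arg G|\le\frac\pi2|\sin\arg G|$. Thus \eqref{arg} bounds $|\im q(x)|$ by the right side of \eqref{refl}. Multiplying $q$ by a constant of modulus one does not change $a$, so \eqref{refl} follows.

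Finally, $1-|a|^{-2}\le\min\{1,2\log|a|\}$. By the Cauchy--Schwarz inequality on $|\xi|>L$,
$$
\|q\|_\infty\lesssim L+L^{\frac12-n}H_n(q)^{\frac12}\qquad\text{for all }L>0.
$$
We optimize in $L$, and pass to $H^n(\R)$ by density.
\end{proof}

Next, let
$$
\mathsf n[q]=\sum_{k=0}^n|q^{(k)}|^{\frac{2n+2}{k+1}},\qquad
\sigma=\frac n{(n+1)(2n+1)}<\frac1{2n+1}.
$$
By Young's inequality $|\mathsf h[q]|\lesssim\mathsf n[q]$. By \eqref{GN} with $p=2n+2$,
\begin{equation}\label{nbound}
\int\mathsf n[q]\lesssim\|q^{(n)}\|_2^2+\|q\|_{2n+2}^{2n+2}.
\end{equation}

\begin{lem}\label{lem:short}
Let $q\in H^n(\R)$ be supported in an interval of length $5$, and let $h=H_n(q)$. Then
$$
\int\mathsf n[q]\lesssim h+h^{1+\sigma}.
$$
\end{lem}

\begin{proof}
The Poincar\'e and Cauchy--Schwarz inequalities give $H_1\gtrsim H_0+H_0^2$. By \eqref{holder}, $H_0\lesssim\min\{h,h^{1/(n+1)}\}$. Then Lemma \ref{lem:sup} yields
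$$
\|q\|_{2n+2}^{2n+2}\le\|q\|_\infty^{2n}H_0\lesssim h^{\frac{2n}{2n+1}}\min\big\{h,h^{\frac1{n+1}}\big\}\le h+h^{1+\sigma}.
$$
By \eqref{density} and \eqref{prod3}, $\|q^{(n)}\|_2^2\le2h+C\|q\|_{2n+2}^{2n+2}$. We conclude by \eqref{nbound}.
\end{proof}

We now cut a general function into short pieces. Each cut has a cost, and the strict inequality $\sigma<\frac1{2n+1}$ allows us to absorb it.

\begin{prop}\label{prop:cut}
Let $f\in\mathcal S(\R)$. There are points $x_j\in[2j,2j+1]$ and a rapidly decreasing sequence $h_j\ge0$, $j\in\Z$, with the following properties. Put $I_j=[x_j,x_{j+1}]$ and $\tilde I_j=I_{j-1}\cup I_j\cup I_{j+1}$. Then $h_j=0$ if $f$ vanishes on $I_j$, and
\begin{gather}
\sup_{I_j}|f|^{2n+1}\lesssim h_j,\qquad\int_{I_j}\mathsf n[f]\lesssim h_j+h_j^{1+\sigma},\label{cut1}\\
h_j\le\int_{I_j}\mathsf h[f]+\frac{h_{j-1}+h_j+h_{j+1}}{10}+C\int_{\tilde I_j}|f|^2.\label{cut2}
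\end{gather}
\end{prop}

\begin{proof}
Define
$$
\mathsf e(x)=\sum_{k=0}^{n-1}\Big(|f^{(k)}(x)|^2+|f^{(k)}(x)|^{\frac{2n+1}{k+1}}\Big),
$$
and let $x_j$ minimize $\mathsf e$ on $[2j,2j+1]$. Then $1\le|I_j|\le3$, and
\begin{equation}\label{emin}
\mathsf e(x_j)\le\int_{I_{j-1}\cup I_j}\mathsf e.
\end{equation}

We extend $f|_{I_j}$ to a function $q_j\in H^n(\R)$. Fix $\varphi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. At an endpoint $x_*$ of $I_j$, put
$$
\lambda=\max\Big\{1,\max_{k<n}|f^{(k)}(x_*)|^{\frac1{k+1}}\Big\},\qquad
\varsigma=\sum_{k<n}\lambda^{-k}|f^{(k)}(x_*)|\le n\lambda.
$$
Beyond $x_*$, let $q_j$ be $\varphi(\lambda(x-x_*))$ times the Taylor polynomial of $f$ at $x_*$ of degree $n-1$. There $|q_j^{(k)}|\lesssim\lambda^k\varsigma$ for $k\le n$. All the exponents in $\mathsf n$ are at least $2$, so $\mathsf n[q_j]\lesssim\lambda^{2n}\varsigma^2$ there. Hence this part contributes $O(\lambda^{2n-1}\varsigma^2)$ to $\int\mathsf n[q_j]$. This is $O(\mathsf e(x_*))$: if $\lambda=1$, then $\varsigma^2\lesssim\mathsf e(x_*)$, and if $\lambda>1$, then $\lambda^{2n+1}\le\mathsf e(x_*)$.

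Let $h_j=H_n(q_j)$. The support of $q_j$ lies in an interval of length $5$, so Lemmas \ref{lem:sup} and \ref{lem:short} give \eqref{cut1}. The preceding computation gives
\begin{equation}\label{hj}
0\le h_j\le\int_{I_j}\mathsf h[f]+C\big(\mathsf e(x_j)+\mathsf e(x_{j+1})\big).
\end{equation}
This shows that $h_j$ decreases rapidly, and that it vanishes if $f|_{I_j}$ does.

By \eqref{emin} and \eqref{hj}, \eqref{cut2} will follow once we show that for every $c>0$,
\begin{equation}\label{absorb}
\int_{I_j}\mathsf e\le c\,h_j+C_c\int_{I_j}|f|^2.
\end{equation}
For $k<n$ we have $\frac{2n+1}{k+1}>2$, so $\mathsf e\lesssim1+\mathsf n[f]^{\frac{2n+1}{2n+2}}$. By H\"older's inequality and \eqref{cut1},
$$
\int_{I_j}\mathsf e\lesssim1+\big(h_j+h_j^{1+\sigma}\big)^{\frac{2n+1}{2n+2}}.
$$
Since $(1+\sigma)\frac{2n+1}{2n+2}<1$, there is $L=L(c)$ such that \eqref{absorb} holds whenever $h_j\ge L$.

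Suppose that $h_j<L$. By \eqref{cut1}, $\int_{I_j}|f^{(n)}|^2\le C_Lh_j$ and $|f|\le C_L$ on $I_j$. Hence $|f^{(k)}|\le C_L$ on $I_j$ for all $k<n$. By interpolation on $I_j$, for every $c'>0$,
$$
\int_{I_j}\mathsf e\le C_L\sum_{k<n}\int_{I_j}|f^{(k)}|^2\le c'\int_{I_j}|f^{(n)}|^2+C_{L,c'}\int_{I_j}|f|^2.
$$
Taking $c'$ small gives \eqref{absorb} in this case too.
\end{proof}

\section{Estimates on the radial flow}

The pseudo-conformal transformation in Section 5 will turn \eqref{NLS} into
\begin{equation}\label{damped}
i\partial_tw+\Delta w=2|w|^2w-i\gamma(t)w,\qquad\gamma\ge0.
\end{equation}
In this section $w$ is a radial, Schwartz-valued solution of \eqref{damped} on an interval $[0,\tau]$, and $R$ is large. Note that $\frac d{dt}\|w\|_2^2=-2\gamma\|w\|_2^2$.

Fix radial cutoffs $0\le\chi,\zeta\le1$ which are smooth functions of $x/R$. We take $\chi=0$ for $r\le R/4$ and $\chi=1$ for $r\ge R/2$. We take $\zeta=1$ for $r\le2R/3$ and $\zeta=0$ for $r\ge3R/4$. For even $n\ge2$, define
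$$
\mathcal E_n=\|\Delta^{n/2}w\|_2^2+\int_{\R^d}\chi\,P_n(w)\,dx,\qquad
\beta=\sup_{r\le3R/4}|w|,
$$
where the derivatives in $P_n(w)$ are taken in $r$. We write $\mathcal N_n=\mathcal N_n(w)$. By \eqref{prod3},
\begin{equation}\label{EN}
|\mathcal E_n|+\sum_l\int|P_{n,l}(w)|\,dx\lesssim\mathcal N_n.
\end{equation}

\subsection{The modified energy}

\begin{lem}\label{lem:almost}
We have
\begin{equation}\label{almost}
\frac d{dt}\mathcal E_n=-2\gamma\|\Delta^{n/2}w\|_2^2-2\gamma\sum_{l=2}^{n+1}l\int\chi P_{n,l}(w)\,dx+\mathcal R,
\end{equation}
where
$$
|\mathcal R|\lesssim\beta^2\|w\|_{H^n}^2+R^{-1}\sum I(w),
$$
and the last sum runs over the integrals $I$ of Lemma \ref{lem:prod}.
\end{lem}

\begin{proof}
The equation reads $w_t=iw_{rr}+F(w)+i\frac{d-1}rw_r-\gamma w$. The last term produces the first two terms of \eqref{almost}. The free flow preserves $\|\Delta^{n/2}w\|_2$. Hence by \eqref{local}, $\mathcal R=\mathcal R_1+\dots+\mathcal R_4$, where
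\begin{align*}
\mathcal R_1&=2\re\int(1-\chi)\,\overline{\Delta^{n/2}w}\,\Delta^{n/2}F(w)\,dx,\\
\mathcal R_2&=2\re\int\chi\Big(\overline{\Delta^{n/2}w}\,\Delta^{n/2}F(w)-\overline{\partial_r^nw}\,\partial_r^nF(w)\Big)\,dx,\\
\mathcal R_3&=\int\chi\,P_n'(w)\Big[i\frac{d-1}rw_r\Big]\,dx,\\
\mathcal R_4&=\int\chi\,\partial_rQ_n(w)\,dx=-\int r^{1-d}\partial_r(r^{d-1}\chi)\,Q_n(w)\,dx.
\end{align*}

In $\mathcal R_1$ we may replace $w$ by $\zeta w$. Then \eqref{moser} gives $|\mathcal R_1|\lesssim\beta^2\|w\|_{H^n}^2$.

On radial functions, $\Delta^{n/2}=\partial_r^n+\sum_{1\le k<n}c_kr^{k-n}\partial_r^k$. Therefore each of $\mathcal R_2,\mathcal R_3,\mathcal R_4$ is a sum of integrals of monomials of types $(l,s)$, with $l\ge2$ and $s+2l\le2n+3$. The coefficients are supported in $r\ge R/4$, and they and their derivatives are $O(R^{-1})$.

In $\mathcal R_2$ and $\mathcal R_3$ no factor carries more than $n$ derivatives. If a factor in $\mathcal R_4$ carries $k>n$ derivatives, we integrate by parts $k-n$ times. Since $s\le2n-1$, the other factors then carry at most $n-1$ derivatives in total. So every term is $O(R^{-1}I(w))$.
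\end{proof}

\begin{lem}\label{lem:coercive}
Suppose that $\beta\le1$ at some time, and put
$$
Y=|\mathcal E_n|+\|w\|_2^2+(R^{-1}+\beta^2)\mathcal N_n.
$$
Then at that time,
$$
\|w\|_\infty\lesssim1+Y^{\frac1{2n+1}},\qquad\mathcal N_n\lesssim Y+Y^{1+\sigma}.
$$
\end{lem}

\begin{proof}
Let $f=\chi w$, regarded as a function of $r$ and extended by zero to $\R$. The formula for $\Delta^{n/2}$ gives
$$
\|\partial_r^nf\|_{L^2(\R^d)}\le\|\Delta^{n/2}w\|_2+CR^{-1}\|w\|_{H^n}.
$$
The difference $P_n(f)-\chi P_n(w)$ is supported in $R/4\le r\le R/2$, where $w=\zeta w$. By \eqref{prod2} for $\zeta w$ with $\nu=1$, its integral is $O(\beta^2\mathcal N_n)$. Therefore
\begin{equation}\label{hf}
\int_{\R^d}\mathsf h[f]\,dx\le\mathcal E_n+C(R^{-1}+\beta^2)\mathcal N_n.
\end{equation}
Also, \eqref{GN} on $\R^d$ gives $\int_{\R^d}\mathsf n[f]\,dx\lesssim\mathcal N_n$.

Apply Proposition \ref{prop:cut} to $f$, and let
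$$
S=\sum_{x_j\ge R/8}x_j^{d-1}h_j<\infty.
$$
All the other $h_j$ vanish. Neighbouring weights $x_j^{d-1}$ differ by a factor at most $2$, and $x_j^{d-1}=r^{d-1}(1+O(R^{-1}))$ on $I_j$. We multiply \eqref{cut2} by $x_j^{d-1}$ and sum, to get
$$
S\le\int_0^\infty\mathsf h[f]\,r^{d-1}dr+CR^{-1}\mathcal N_n+\frac12S+C\|w\|_2^2.
$$
With \eqref{hf}, this shows that $S\lesssim Y$.

Since $h_j\le S$, \eqref{cut1} gives $\|\chi w\|_\infty^{2n+1}\lesssim Y$ and $\|\chi w\|_{2n+2}^{2n+2}\lesssim Y+Y^{1+\sigma}$. Where $\chi\ne1$ we have $|w|\le1$. This proves the first estimate, and also $\|w\|_{2n+2}^{2n+2}\lesssim Y+Y^{1+\sigma}$. Finally, by \eqref{prod3},
$$
\|\Delta^{n/2}w\|_2^2\le2|\mathcal E_n|+C\|w\|_{2n+2}^{2n+2},
$$
which completes the second estimate.
\end{proof}

\subsection{Smallness near the origin}
A bound on a high Sobolev norm limits the speed at which mass can travel. From now on $0<\delta<1$ and $\eta=\frac\delta{2d}$.

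\begin{lem}\label{lem:speed}
Let $B\ge1$, $n\ge4(B+2d)/\delta$, $1\le\nu\le R$ and $\nu\tau\le R^{1-\delta}$. Suppose that $w(0)=0$ for $r\le R$, that $\|w(0)\|_2\le R^B$, and that $\|w\|_{H^n}\le R^B\nu^n$ on $[0,\tau]$. If $R$ is large, then
\begin{equation}\label{inner}
|w(t,x)|\le R^{-d}\qquad\text{for }0\le t\le\tau,\quad r\le(1-\eta)R.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta_0=1$. Choose cutoffs $\zeta_1,\dots,\zeta_n$ which are smooth functions of $x/R$ and are supported in $r<R$. We require $\zeta_{j-1}=1$ near $\supp\zeta_j$, and $\zeta_n=1$ for $r\le(1-\eta)R$. Put $y_j=R^{-B}\sup_t\|\zeta_jw\|_2$, so that $y_0\le1$.

The local conservation of mass and $\gamma\ge0$ give
$$
\frac d{dt}\|\zeta_jw\|_2^2\le CR^{-1}\|\zeta_jw\|_2\|\nabla(\zeta_{j-1}w)\|_2.
$$
By interpolation, $\|\nabla(\zeta_{j-1}w)\|_2\lesssim R^B\nu\,y_{j-1}^{1-1/n}$. As $\zeta_jw(0)=0$, we obtain
$$
y_j\lesssim R^{-\delta}y_{j-1}^{1-1/n}\qquad(1\le j\le n).
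$$
Since $\sum_{i=0}^{n-1}(1-\frac1n)^i\ge\frac n2$, it follows that $y_n\lesssim R^{-\delta n/2}$. Therefore
$$
\|\zeta_nw\|_\infty\lesssim\|\zeta_nw\|_2^{1-\frac d{2n}}\|\zeta_nw\|_{H^n}^{\frac d{2n}}\lesssim R^{B+\frac d2-\frac{\delta n}4}\le R^{-\frac{3d}2}.\qedhere
$$
\end{proof}

The three lemmas above combine into a closed a priori estimate, valid as long as the total damping is small.

\begin{prop}\label{prop:early}
Let $A\ge1$, and let $n\ge8(A+2+2d)/\delta$ be even. Suppose that
$$
w(0)=0\ \text{ for }r\le R,\qquad\|w(0)\|_\infty\le1,\qquad\|w(0)\|_{H^n}\le R^A,
$$
and that $\tau\le R^{1-\delta}$ and $\int_0^\tau\gamma\,dt\le R^{-\delta}$. If $R$ is large, then \eqref{inner} holds, and on $[0,\tau]$
$$
\|w\|_{H^n}\le R^{A+\delta},\qquad\|w\|_\infty\le R^\delta.
$$
\end{prop}

\begin{proof}
Initially $\mathcal N_n\le2R^{2A}$. Assume that $\mathcal N_n\le R^{2A+\delta/4}$ on $[0,\tau']\subset[0,\tau]$.

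Lemma \ref{lem:speed} with $\nu=1$ and $B=A+2$ gives \eqref{inner} on $[0,\tau']$, so $\beta\le R^{-d}$. By \eqref{EN}, $Y\lesssim R^{2A+1}$. As $\frac{2A+1}{2n+1}\le\frac\delta8$, Lemma \ref{lem:coercive} gives $\|w\|_\infty\le R^{\delta/4}$. Then Lemma \ref{lem:almost}, \eqref{EN} and \eqref{prod1} yield
$$
\Big|\frac d{dt}\mathcal E_n\Big|\lesssim\big(\gamma+R^{-1+\delta/4}\big)R^{2A+\delta/4}.
$$
The integral of the right side over $[0,\tau']$ is $O(R^{2A-\delta/2})$. Hence $|\mathcal E_n|\lesssim R^{2A}$, and so $Y\lesssim R^{2A}$. Using Lemma \ref{lem:coercive} again,
$$
\mathcal N_n\lesssim R^{2A(1+\sigma)}\le R^{2A+\delta/8}.
$$
For large $R$ this improves the assumption. By continuity, we can take $\tau'=\tau$.
\end{proof}

\subsection{The height of a shell}
Once the total damping is large, the loss $Y^\sigma$ in Lemma \ref{lem:coercive} can no longer be absorbed. We then bound $\|w\|_\infty$ by two functionals of low order, on which the damping acts with the good sign. The first is $\mathcal E_2$. The second is the pseudo-conformal energy of \cite{GV}, centred on the sphere $r=R$. It expresses the spreading of a thin shell.

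\begin{lem}\label{lem:height}
Let $1\le\ell\le R$, $\nu\ge1$ and $\nu\tau\le R$. Suppose that $w(0)$ is supported in $R\le r\le R+\ell$, with $|\nabla^kw(0)|\le1$ for $k\le2$. Suppose also that $\|w\|_\infty\le\nu$ on $[0,\tau]$ and that \eqref{inner} holds. Then for $0<t\le\tau$,
$$
\|w(t)\|_\infty\lesssim1+\min\Big\{\ell^{1/5},\ \big(R^\delta\ell^2/t\big)^{1/3}\Big\}.
$$
\end{lem}

\begin{proof}
By \eqref{inner}, it suffices to consider $r\ge R/2$.

By \eqref{P12}, $P_{2,2}$ and $P_{2,3}$ are nonnegative, and $\mathcal N_2\lesssim\mathcal E_2+\|w\|_2^2$. Thus Lemma \ref{lem:almost} with $n=2$ and \eqref{prod1} give
$$
\frac d{dt}\big(\mathcal E_2+\|w\|_2^2\big)\le\frac{C\nu}R\big(\mathcal E_2+\|w\|_2^2\big).
$$
Hence $\mathcal E_2+\|w\|_2^2\lesssim\ell R^{d-1}$. For $r\ge R/2$,
$$
|w(t,r)|^5\le5\int_r^\infty|w|^3\cdot|w||w_r|\,dr'\lesssim R^{1-d}\mathcal E_2\lesssim\ell.
$$
This is the first bound. It implies the second one when $t\le\ell$.

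For $t>\ell$, let $g=(r-R)^2$ and
\begin{align*}
\mathcal J(t)&=\|(r-R)w+2itw_r\|_2^2+4t^2\|w\|_4^4\\
&=\int g|w|^2\,dx-2t\int g'\im(\bar ww_r)\,dx+4t^2\int|w_r|^2+|w|^4\,dx.
\end{align*}
If $\gamma=0$, the last integral is conserved, and the virial identities read
\begin{align*}
\frac d{dt}\int g|w|^2\,dx&=2\int g'\im(\bar ww_r)\,dx,\\
\frac d{dt}\int g'\im(\bar ww_r)\,dx&=\int2g''|w_r|^2+\Delta g\,|w|^4-\frac12\Delta^2g\,|w|^2\,dx.
\end{align*}
Here $\Delta g=2+2(d-1)\frac{r-R}r$, and $\Delta^2g=2(d-1)(d-3)Rr^{-3}$ is locally integrable. The damping decreases both terms in the definition of $\mathcal J$. So for every $\gamma\ge0$,
$$
\mathcal J'\le4t\int\Big(1+(d-1)\frac{R-r}r\Big)|w|^4\,dx+CRt\int\frac{|w|^2}{r^3}\,dx.
$$
For $r\ge(1-\eta)R$ we have $(d-1)\frac{R-r}r\le\delta$. For smaller $r$ we use \eqref{inner}. This gives
$$
\mathcal J'\le4(1+\delta)t\|w\|_4^4+Ct\ell R^{d-3}.
$$

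On $[0,\ell]$ we use $\|w\|_4^4\le\mathcal N_2\lesssim\ell R^{d-1}$ and $\mathcal J(0)\lesssim\ell^3R^{d-1}$, and find $\mathcal J(\ell)\lesssim\ell^3R^{d-1}$. On $[\ell,t]$ we use $4t\|w\|_4^4\le\mathcal J/t$.  Since $t\le R$, we find
$$
\mathcal J(t)\lesssim(t/\ell)^{1+\delta}\big(\ell^3R^{d-1}+t^2\ell R^{d-3}\big)\lesssim R^\delta t\ell^2R^{d-1}.
$$
Finally, $2t\big|\partial_r|w|\big|\le|(r-R)w+2itw_r|$. Hence for $r\ge R/2$,
$$
|w(t,r)|^3\lesssim R^{1-d}\|w\|_4^2\,\big\|\partial_r|w|\big\|_2\lesssim R^{1-d}t^{-2}\mathcal J(t)\lesssim R^\delta\ell^2/t.\qedhere
$$
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:life}}
The function $w=u/\sqrt2$ solves \eqref{damped} with $\gamma=0$. Apply Proposition \ref{prop:early} with $\delta=\varepsilon$ on any interval $[0,\tau]$ with $\tau<T^*$ and $\tau\le R^{1-\varepsilon}$. The bound on $\|w\|_\infty$ and Lemma \ref{lem:local} show that $T^*>R^{1-\varepsilon}$. The stated estimates are those of the proposition. Negative times follow by complex conjugation. \qed

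\subsection{Proof of Theorem \ref{thm:global}}
We proceed in four steps.

\subsubsection{The pseudo-conformal transformation}
Increasing $\Lambda$ or $\theta$ weakens \eqref{profile}. If $\Lambda<N^{1/2}$, we replace it by $N^{1/2}$. If then $\theta<1/\Lambda$, we replace it by $1/\Lambda$. After either change, the first quantity in \eqref{cond} is at most $N^{-\varepsilon}$. So we may assume that $\Lambda\ge N^{1/2}$ and $\theta\Lambda\ge1$.

Put
$$
R=\Lambda,\qquad\ell=\theta\Lambda,\qquad K=\frac N\Lambda,\qquad T=\frac R{2K}.
$$
Then $R$ is large, $1\le\ell\le R$ and $R^\varepsilon\le K\le R$. Condition \eqref{cond} gives
\begin{equation}\label{cond2}
\ell\le K^5R^{-\varepsilon}\qquad\text{or}\qquad\ell^2/T\le2K^3R^{-\varepsilon}.
\end{equation}

Let $u$ be the maximal solution, let $L=1+2Nt$, and define $w$ by
\begin{equation}\label{lens}
u(t,x)=\frac{\sqrt2\,\Lambda}L\,e^{\frac{iN|x|^2}{2L}}\,w\Big(\frac{\Lambda^2t}L,\frac{\Lambda x}L\Big).
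\end{equation}
The map $t\mapsto s=\Lambda^2t/L$ sends $[0,\infty)$ onto $[0,T)$, with $1-s/T=1/L$. Let $[0,s^*)$ be the image of $[0,T^*)$. A direct computation shows that $w$ solves \eqref{damped} on $[0,s^*)$, with
$$
\gamma(s)=\frac{d-2}{2(T-s)}.
$$
Its initial value $w(0,y)=(\sqrt2\Lambda)^{-1}\phi(y/\Lambda)$ is supported in $R\le|y|\le R+\ell$. It satisfies $|\nabla^kw(0)|\le1$ for $k\le n$, and thus $\|w(0)\|_{H^n}\le R^d$.

We choose
$$
\delta=\frac\varepsilon{20},\qquad\nu=KR^{-\delta},\qquad n\ge\frac{8(3d+2)}\delta\ \text{ even}.
$$
Then $R^{19\delta}\le\nu\le R$ and $\nu T\le R^{1-\delta}$. Our goal is to prove that
\begin{equation}\label{goal}
\|w(s)\|_\infty\le\nu\qquad\text{for }0\le s<s^*.
\end{equation}

\subsubsection{Early times}
Let $s_1=TR^{-2\delta}$. Then $s_1\le R^{1-\delta}$ and $\int_0^{s_1}\gamma\,ds\le R^{-\delta}$. By Proposition \ref{prop:early} with $A=d$, and by Lemma \ref{lem:local}, we have $s^*>s_1$, and
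\begin{equation}\label{early}
\|w\|_{H^n}\le R^{d+1},\qquad\|w\|_\infty\le R^\delta\qquad\text{on }[0,s_1].
\end{equation}

\subsubsection{Late times}
Let
$$
\mathcal F=\|\Delta^{n/2}w\|_2^2+\nu^{2n}\|w\|_2^2,\qquad
\mathcal G=\mathcal E_n+\nu^{2n}\|w\|_2^2.
$$
Assume that for some $\tau\in[s_1,s^*)$,
\begin{equation}\label{boot}
\|w\|_\infty\le\nu,\qquad\mathcal F\le R^{2d+4}\nu^{2n}\qquad\text{on }[0,\tau].
\end{equation}
By \eqref{early}, both inequalities hold strictly on $[0,s_1]$.

Lemma \ref{lem:speed} with $B=d+2$ gives \eqref{inner} on $[0,\tau]$. So Lemma \ref{lem:height} applies. In the first case of \eqref{cond2},
$$
\ell\le\nu^5R^{5\delta-\varepsilon}=\nu^5R^{-15\delta}.
$$
In the second case, for $s\ge s_1$,
$$
R^\delta\ell^2/s\le2\nu^3R^{6\delta-\varepsilon}=2\nu^3R^{-14\delta}.
$$
In either case, for large $R$,
\begin{equation}\label{better}
\|w\|_\infty\le\nu R^{-\delta}\qquad\text{on }[s_1,\tau].
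\end{equation}
This improves the first inequality in \eqref{boot}.

By \eqref{better} and \eqref{prod2}, on $[s_1,\tau]$ we have
$$
\sum_l\int|P_{n,l}(w)|\,dx\lesssim R^{-2\delta}\mathcal F,\qquad
|\mathcal R|\lesssim\frac\nu R\,\mathcal F.
$$
In particular, $\frac12\mathcal F\le\mathcal G\le2\mathcal F$. Lemma \ref{lem:almost} now gives
$$
\frac d{ds}\mathcal G\le-2\gamma\big(1-CR^{-2\delta}\big)\mathcal F+\frac{C\nu}R\mathcal F\le\frac{C\nu}R\,\mathcal G.
$$
Since $\nu T\le R$, Gronwall's inequality and \eqref{early} yield
$$
\mathcal F\lesssim\mathcal F(s_1)\le R^{2d+2}\nu^{2n}\qquad\text{on }[s_1,\tau].
$$
This improves the second inequality in \eqref{boot}. By continuity, \eqref{boot} holds for every $\tau<s^*$, which proves \eqref{goal}.

\subsubsection{Global existence and scattering}
By \eqref{lens} and \eqref{goal},
$$
\|u(t)\|_\infty\le\frac{\sqrt2\,\Lambda\nu}{1+2Nt}\le\frac N{1+2Nt}\qquad(0\le t<T^*).
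$$
The right side is square integrable on $[0,\infty)$. By Lemma \ref{lem:local}, $T^*=\infty$ and $u$ scatters in every $H^k$. The last display is \eqref{decay}. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $n$ be given by Theorem \ref{thm:global} with $\varepsilon/2$ in place of $\varepsilon$. We write
$$
e^{iN|x|}\phi=e^{iN|x|^2/2}\tilde\phi,\qquad
\tilde\phi=e^{iN/2}e^{-iN(|x|-1)^2/2}\phi.
$$
On $\supp\phi$, the $k$-th derivatives of $e^{-iN(|x|-1)^2/2}$ are $O(N^{k/2})$. Since $\varepsilon\le\frac12$, for large $N$ the function $\tilde\phi$ satisfies \eqref{profile} with $\Lambda=N^{1-\varepsilon/2}$ and $\theta=N^{-1/2}$. As $\theta^2\Lambda^3N^{-2}=N^{-3\varepsilon/2}$, condition \eqref{cond} holds, and Theorem \ref{thm:global} applies. \qed

\end{document}
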